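\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\No}{\mathbb N_0}

\begin{document}

\title{Systems of Word Equations and Commutative Images: \\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Saarela's bound for chains of
word equations on $n$ unknowns with solutions of rank $n-1$. Positions
in a word are measured by commutative images instead of lengths. The
quadratic bound then follows by looking at the least term of one
polynomial, and one more paragraph makes the bound linear.
\end{abstract}

\section{Introduction}

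Every system of word equations on finitely many unknowns is equivalent
to a finite subsystem \cite{AlLa85,Gu86}, but the proofs of this fact do
not tell how many equations are needed. The question is difficult
already for three unknowns, where it goes back to \cite{CuKa83}.

Saarela \cite{Sa11,Sa15} obtained an answer for solutions of rank $n-1$,
where $n$ is the number of unknowns. Suppose that nontrivial equations
$E_1, \dots, E_m$ are imposed one at a time, that each new equation
removes a solution of rank $n-1$, and that some such solution is left
at the end. His main theorem says that $m \leq |E_1|^2 + 1$. Holub and
\v{Z}emli\v{c}ka \cite{HoZe15} developed his method further and reached
a linear bound.

More is now known for three unknowns. Nowotka and Saarela proved that
an independent system with a nonperiodic solution has at most 17
equations \cite{NoSa22}. Hamai constructed one with three equations and
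announced that this is optimal \cite{Ha26}. These results do not cover
$n > 3$, and the only proofs of the general theorem that we know are
those of \cite{Sa11,Sa15,HoZe15}.

In this article we give a simpler proof. The earlier ones specialize
certain multivariate polynomials to one variable, separately for each
choice of the lengths of the unknowns, and must then put the
information together again. Saarela does this with finite unions of
subspaces and an induction on minimal covers. Holub and
\v{Z}emli\v{c}ka use irreducibility of binomials, unique factorization
and sign patterns of hyperplanes, and they treat erasing solutions
separately. We keep one variable for each of the $n-1$ words from which
a solution is built. The bound $m \leq 2|E_1|$ then needs none of these
tools. Its order of magnitude is that of \cite{HoZe15}, so our
contribution is the proof.

Several ingredients are inherited. The polynomials attached to an
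equation, their $2 \times 2$ minors and the observation that a minor
has few minimal terms are from \cite{Sa11}. The polynomials are
abelianized Fox derivatives, and formula \eqref{eq:chain} is Fox's
chain rule \cite{Fo53}. From \cite{HoZe15} we take the ideas of
classifying solutions by the span of their letter counts, of finding
the rank of a polynomial matrix by evaluation at 1, and of comparing
the number of classes linearly with the number of minimal terms.

The paper is arranged as follows. Section \ref{sect:basic} contains two
elementary lemmas. In Sect.~\ref{sect:maxrank} we attach a line in
$\Q^n$ to every solution of rank $n-1$ of a given equation, and show
that this line decides which other equations the solution satisfies.

In Sect.~\ref{sect:solsets} we count the lines that belong to a pair of
equations. We also recover the results of \cite{Sa11} on length types
and unbalanced equations, although the bound $2|E_1|$ does not depend
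on them.

The main theorem and its consequences for three unknowns are proved in
Sect.~\ref{sect:indsyst}. No result on word equations is assumed
anywhere in the proofs.

\section{Basic Lemmas} \label{sect:basic}

Alphabets are finite. We write $\eps$ for the empty word, $|w|$ for the
length of $w$, and $|w|_a$ for the number of letters $a$ in $w$. An
\emph{equation} $E: u = v$ over an alphabet $\Gamma$ is a pair of words
of $\Gamma^*$. Its length is $|E| = |uv|$, and it is \emph{trivial} if
its sides are identical. A morphism $f: \Gamma^* \to \Delta^*$ turns
$E$ into the equation $f(E): f(u) = f(v)$, and $f$ \emph{solves} $E$ if
$f(E)$ is trivial. We say that $f$ \emph{erases} $a$ if $f(a) = \eps$.

Take commuting variables $X_a$, one for each letter, and let
$X^w = \prod_a X_a^{|w|_a}$ be the commutative image of $w$. Let $D(w)$
be the row vector with components
\begin{equation*}
    D_a(w) = \sum_{w = w' a w''} X^{w'} \qquad (a \in \Gamma),
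\end{equation*}
where the sum is over the occurrences of $a$ in $w$. For $E: u = v$ put
$D(E) = D(u) - D(v)$.

A morphism $f$ induces a homomorphism $f_*: X_a \mapsto X^{f(a)}$ of
polynomial rings over $\Z$, which we apply to vectors and matrices
entrywise. Let $J_f$ be the matrix whose rows are the vectors
$D(f(a))$. Setting all variables to 1 turns $J_f$ into the nonnegative
integer matrix
\begin{equation*}
    M_f = (|f(a)|_b)_{a \in \Gamma,\, b \in \Delta}.
\end{equation*}
For letters $a_1, \dots, a_k$ the definition gives
$D(f(a_1 \dots a_k)) = \sum_i X^{f(a_1 \dots a_{i-1})} D(f(a_i))$.
Collecting the terms with the same $a_i$, we get
\begin{equation} \label{eq:chain}
    D(f(E)) = f_*(D(E)) \, J_f .
\end{equation}

\begin{lemma} \label{lem:nonzero}
If $E$ is nontrivial and $f$ erases at most one letter, then
$f_*(D(E)) \ne 0$. In particular, $D(E) = 0$ if and only if $E$ is
trivial.
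\end{lemma}
\begin{proof}
Removing a common prefix from the sides of $E: u = v$ only divides
$f_*(D(E))$ by a monomial. After removing the longest one and possibly
exchanging the sides, $u$ begins with a letter $a$, and $v$ is either
empty or begins with a letter $b \ne a$ that is not erased. Now the
constant term of $f_*(D_a(u))$ is positive and that of $f_*(D_a(v))$ is
zero. For the last claim, let $f$ be the identity.
\end{proof}

The next lemma is the classical argument with elementary
transformations, cf.\ \cite{Lo83,HoZe15}.

\begin{lemma} \label{lem:factor}
Every morphism $h: \Gamma^* \to \Sigma^*$ can be written as
$h = \theta \circ g$, where $g: \Gamma^* \to \Delta^*$, the columns of
$M_g$ are linearly independent, and $\theta: \Delta^* \to \Sigma^*$ is
injective.
\end{lemma}
\begin{proof}
Start with $g = \mathrm{id}$ and $\theta = h$. If $\theta$ erases a
letter, delete that letter from $\Delta$ and from the images of $g$.
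This removes a column of $M_g$. Otherwise, if $\theta(b) = \theta(a) w$
for some letters $a \ne b$, replace every $b$ by $ab$ in the images of
$g$ and redefine $\theta(b) = w$. This adds one column of $M_g$ to
another. Both steps preserve $h = \theta \circ g$ and the independence
of the columns, and both decrease $\#\Delta + \sum_a |\theta(a)|$. When
neither is possible, the words $\theta(a)$ are nonempty and none is a
prefix of another, so $\theta$ is injective.
\end{proof}

\section{Solutions of Maximal Rank} \label{sect:maxrank}

We now consider equations on the unknowns $\Xi = \{x_1, \dots, x_n\}$
and solutions $h: \Xi^* \to \Sigma^*$. The \emph{rank} of $h$ is the
least size of a set of words $A$ such that $h(\Xi) \subseteq A^*$. We
assume that $n \geq 2$, since for $n = 1$ the only morphism of rank
$n-1$ solves every equation.

For each $h$ we fix a factorization $h = \theta \circ g$ as in Lemma
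\ref{lem:factor}. As $\theta$ is injective, $h$ and $g$ solve the same
equations. The \emph{direction} of $h$ is the subspace
\begin{equation*}
    \Lambda(h) = \{ d \in \Q^n \mid d M_g = 0 \}.
\end{equation*}

For $p \in \No^n$, let $X^p$ be the monomial in
$X_{x_1}, \dots, X_{x_n}$ with exponent vector $p$. A polynomial
$t = \sum_p c_p X^p$ \emph{cancels along} a subspace $\Lambda$ if the
coefficients $c_p$ add up to zero on every translate of $\Lambda$. The
monomial $g_*(X^p)$ has exponent vector $p M_g$, so
\begin{equation} \label{eq:cancel}
    g_*(t) = 0
    \quad \Longleftrightarrow \quad
    t \text{ cancels along } \Lambda(h).
\end{equation}
The \emph{minors} of two equations $E, F$ are the polynomials
\begin{equation*}
    D_x(E) D_y(F) - D_y(E) D_x(F) \qquad (x, y \in \Xi,\ x \ne y).
\end{equation*}

\begin{theorem} \label{thm:criterion}
Let $h$ be a solution of rank at least $n-1$ of a nontrivial equation
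$E$. Then $h$ has rank $n-1$ and $\Lambda(h)$ is a line. Moreover, $h$
solves an equation $F$ if and only if all minors of $E, F$ cancel along
$\Lambda(h)$.
\end{theorem}
\begin{proof}
The matrix $M_g$ has $n$ rows and $r = \#\Delta$ independent columns.
The rank of $h$ is at most $r$, so $r \geq n-1$. Thus $M_g$ has at most
one zero row, that is, $g$ erases at most one unknown. Since $J_g$
specializes to $M_g$, it has rank $r$ over the field of rational
functions, and its left kernel has dimension $n - r \leq 1$.

By Lemma \ref{lem:nonzero} and \eqref{eq:chain}, $g$ solves $F$ if and
only if $g_*(D(F))$ is in this kernel. In particular, the kernel
contains $g_*(D(E))$, which is nonzero by Lemma \ref{lem:nonzero}.
Hence $r = n-1$, which gives the first claim, and $g_*(D(E))$ spans the
kernel. So $g$ solves $F$ if and only if $g_*(D(F))$ is a multiple of
$g_*(D(E))$, that is, if and only if $g_*$ maps all minors to zero. Now
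apply \eqref{eq:cancel}.
\end{proof}

The ``only if'' part corresponds to the divisibility of the minors by a
binomial in \cite{HoZe15}. Since the condition in the theorem involves
$h$ only through its direction, we have the following.

\begin{corollary} \label{cor:same}
If two solutions of rank $n-1$ of a nontrivial equation have the same
direction, then they solve exactly the same equations.
\end{corollary}

\section{Sets of Solutions} \label{sect:solsets}

Next we count directions. The least term of a minor has to cancel
against another term, and these two terms reveal the direction.

\begin{theorem} \label{thm:count}
Let $E, F$ be nontrivial equations whose sets of solutions of rank
$n-1$ are different. Their common solutions of rank $n-1$ have at most
$2|E| - 1$ different directions.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:criterion}, some minor
$t = D_x(E) D_y(F) - D_y(E) D_x(F)$ is nonzero. Let $T^+$ and $T^-$ be
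the sets of exponent vectors with positive and negative coefficients in
$t$, ordered componentwise, and let $T = T^+ \cup T^-$. Write $F$ as
$u = v$. Each occurrence of $x$ in $E$ contributes to $t$ an expression
$\pm X^w (D_y(u) - D_y(v))$. Its positive terms come from prefixes of
one word, so their exponents are totally ordered, and the same is true
of its negative terms. Occurrences of $y$ behave in the same way. Thus
each of $T^+$ and $T^-$ is covered by $|E|$ totally ordered sets, and
so has at most $|E|$ minimal elements.

For each direction $\Lambda_i$ choose a common solution
$\theta_i \circ g_i$ with this direction, and let $M_i = M_{g_i}$.
Order $\Q^{n-1}$ lexicographically. Because $(g_i)_*(t) = 0$, the least
value of $p M_i$ for $p \in T$ is attained at some $p_i \in T^+$ and
also at some $q_i \in T^-$. Because $M_i$ is nonnegative, we can take
$p_i$ minimal in $T^+$ and $q_i$ minimal in $T^-$. The nonzero vector
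$q_i - p_i$ spans $\Lambda_i$, so different directions give different
pairs. This already shows that there are at most $|E|^2$ directions,
which is enough for the bounds of \cite{Sa11}.

The pairs $\{p_i, q_i\}$ are the edges of a graph on at most $2|E|$
vertices, and we finish by showing that it has no cycle. Fix $j$ and
let $d = q_j - p_j$. Call $p \in T$ \emph{first} if
$p - \lambda d \notin T$ for all rational $\lambda > 0$, and
\emph{last} if $p + \lambda d \notin T$ for all rational $\lambda > 0$.
No point is both, because $t$ cancels along $\Lambda_j$. For $i \ne j$
we have $d M_i \ne 0$. Since $p_i$ and $q_i$ minimize $p M_i$, they are
both first if $d M_i > 0$ and both last if $d M_i < 0$. So on a path
that avoids the edge $\{p_j, q_j\}$, the vertices are all first or all
last. No such path joins $p_j$ to $q_j$, because $q_j$ is not first and
$p_j$ is not last.
\end{proof}

\begin{example}
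Take $E: xyz = zxy$ and $F: xyxzyz = zxzyxy$ from \cite{Sa11}, and
write $X, Y, Z$ for the variables. The minor given by $x$ and $z$ is
\begin{equation*}
    X^2 Y + X Z^2 + XYZ + X^2 Y^2 Z - XZ - X^2 Y^2 - X^2 Y Z - X Y Z^2 .
\end{equation*}
For the solution $(x,y,z) \mapsto (a, b, ab)$, the terms with the least
image are $X^2 Y$ and $-XZ$, so the direction is spanned by $(1,1,-1)$.
For the solution $(a, b, \eps)$ they are $X Z^2$ and $-XZ$, and we get
$(0,0,1)$. The two edges form a path.
\end{example}

The bound $m \leq 2|E_1|$ of Theorem \ref{thm:chain} needs nothing
more. In the rest of this section we translate directions into lengths.
The \emph{length type} of $h$ is the vector
$(|h(x_1)|, \dots, |h(x_n)|)$, and a \emph{hyperplane} is an
$(n-1)$-dimensional subspace of $\Q^n$. Since $2|E| - 1 \leq |E|^2$,
the next result contains \cite[Theorem 5.3]{Sa11}.

\begin{theorem} \label{thm:cover}
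Let $E, F$ be as in Theorem \ref{thm:count}, let
$\Lambda_1, \dots, \Lambda_s$ be the directions counted there, and let
$V_i = \Lambda_i^\perp$.
\begin{enumerate}
\item The hyperplanes $V_1, \dots, V_s$ cover the length types of the
    common solutions of rank $n-1$, and every finite cover by
    hyperplanes has all of them as members.
\item If $L \in V_i$, then a morphism of rank $n-1$ and length type $L$
    solves $E$ if and only if it solves $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\theta \circ g$ be a common solution of rank $n-1$ and
direction $\Lambda_i$. Its length type is in the column space of $M_g$,
which is $V_i$. Let $\Delta = \{a_1, \dots, a_{n-1}\}$. No rank exceeds
$\#\Sigma$, so there are distinct letters
$c_1, \dots, c_{n-1} \in \Sigma$. For $j \geq 1$, let $\theta_j$ map
$a_k$ to the power of $c_k$ of length $j^{k-1}$. The common solution
$\theta_j \circ g$ has rank $n-1$, because the vectors of letter counts
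of its images span a space of dimension $n-1$. Its length type is
$M_g (1, j, \dots, j^{n-2})^{\mathsf T}$. Some member of a finite cover
contains these vectors for $n-1$ values of $j$. By the Vandermonde
determinant they span $V_i$, so this member is $V_i$.

(2) By symmetry, it is enough to consider such a morphism $h$ that
solves $E$. Let $\sigma$ map all letters of $\Sigma$ to one letter $c$,
and let $f = \sigma \circ h$. The monomial $f_*(X^p) = X_c^{p \cdot L}$
is constant on each translate of $\Lambda_i$, so $f_*$ maps all minors
of $E, F$ to zero. Having rank $n-1$, $h$ erases at most one unknown,
so $f_*(D(E)) \ne 0$ by Lemma \ref{lem:nonzero}. Thus
$f_*(D(F)) = \rho f_*(D(E))$ for a rational function $\rho$, and
\eqref{eq:chain} gives
\begin{equation*}
    \sigma_*(D(h(F))) = f_*(D(F)) \, \sigma_*(J_h)
    = \rho \, \sigma_*(D(h(E))) = 0 .
\end{equation*}
By Lemma \ref{lem:nonzero}, $h(F)$ is trivial.
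\end{proof}

For $E: u = v$, let $\delta(E) = (|u|_x - |v|_x)_{x \in \Xi}$, and call
$E$ \emph{balanced} if $\delta(E) = 0$. If $h$ solves $E$, then
counting letters in $g(u) = g(v)$ shows that
$\delta(E) \in \Lambda(h)$. This gives \cite[Theorem 5.5]{Sa11}, which
extends a result of Harju and Nowotka \cite{HaNo03}.

\begin{theorem} \label{thm:balance}
Suppose that $E$ is not balanced and has a solution of rank $n-1$ in
common with $F$. Then $\delta(F)$ is a multiple of $\delta(E)$, and all
solutions of $E$ of rank $n-1$ solve $F$.
\end{theorem}
\begin{proof}
Every solution of $E$ of rank $n-1$ has direction $\Q\,\delta(E)$. One
of them solves $F$, so $\delta(F)$ is on this line, and all of them
solve $F$ by Corollary \ref{cor:same}.
\end{proof}

\section{Independent Systems} \label{sect:indsyst}

We can now prove the main theorem, \cite[Theorem 6.1]{Sa11}, with a
linear bound.

\begin{theorem} \label{thm:chain}
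Let $E_1, \dots, E_m$ be nontrivial equations on $n$ unknowns. Suppose
that there are morphisms $h_1, \dots, h_m$ of rank $n-1$ such that
$h_i$ solves $E_1, \dots, E_i$ and, for $i < m$, does not solve
$E_{i+1}$. Then
\begin{equation*}
    m \leq 2|E_1| \leq |E_1|^2 + 1 .
\end{equation*}
If $N$ hyperplanes cover the length types of the common solutions of
$E_1, E_2$ of rank $n-1$, then also $m \leq N + 1$.
\end{theorem}
\begin{proof}
Assume that $m \geq 2$. Because of $h_1$, Theorem \ref{thm:count}
applies to $E_1, E_2$. If $i < j$, then $h_j$ solves $E_{i+1}$ and
$h_i$ does not. So by Corollary \ref{cor:same}, the common solutions
$h_2, \dots, h_m$ of $E_1, E_2$ have $m-1$ different directions.
Theorem \ref{thm:count} gives $m - 1 \leq 2|E_1| - 1$, and Theorem
\ref{thm:cover}(1) gives $m - 1 \leq N$.
\end{proof}

The equations $E_1, \dots, E_m$ form an \emph{independent system} if
each $E_i$ fails for some morphism that solves all $E_j$ with
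$j \ne i$. They form a \emph{chain} if each $E_i$ fails for some
morphism that solves all $E_j$ with $j < i$. In both cases we call the
morphism a \emph{witness} for $E_i$. The following implies the bounds
$|E_1|^2 + 1$ and $|E_1|^2 + 5$ of \cite[Corollary 6.2]{Sa11}. A
morphism is \emph{periodic} if its rank is 0 or 1.

\begin{corollary}
Let $E_1, \dots, E_m$ be equations on three unknowns. If they form an
independent system with a nonperiodic solution, then $m \leq 2|E_1|$.
If they form a chain, then $m \leq 2|E_1| + 4$.
\end{corollary}
\begin{proof}
The equations are nontrivial, so their nonperiodic solutions have rank
2 by Theorem \ref{thm:criterion}. A periodic morphism solves $E_i$ if
and only if its length type is orthogonal to $\delta(E_i)$.

Consider an independent system with a nonperiodic solution and
$m \geq 2$. If some $E_i$ were not balanced, then by Theorem
\ref{thm:balance} all its solutions, periodic or not, would solve the
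other equations. So the equations are balanced, all witnesses have rank
2, and Theorem \ref{thm:chain} applies.

Consider a chain, and choose witnesses for $E_2, \dots, E_m$. If the
witness for $E_i$ is periodic, then $\delta(E_i)$ is outside the span
of $\delta(E_1), \dots, \delta(E_{i-1})$. This happens at most three
times. Let $i_1 < \dots < i_s$ be the other indices in
$\{2, \dots, m\}$. If $s \geq 1$, then Theorem \ref{thm:chain} applies
to the $s$ equations $E_1, E_{i_1}, \dots, E_{i_{s-1}}$ and the
witnesses for $E_{i_1}, \dots, E_{i_s}$. Thus
$m \leq s + 4 \leq 2|E_1| + 4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlLa85}
M.~H. Albert and J.~Lawrence.
A proof of Ehrenfeucht's conjecture.
\emph{Theoret. Comput. Sci.} 41 (1985), 121--123.

\bibitem{CuKa83}
K.~Culik II and J.~Karhum\"aki.
Systems of equations over a free monoid and Ehrenfeucht's conjecture.
\emph{Discrete Math.} 43 (1983), 139--153.

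\bibitem{Fo53}
R.~H. Fox.
Free differential calculus. I. Derivation in the free group ring.
\emph{Ann. of Math.} 57 (1953), 547--560.

\bibitem{Gu86}
V.~S. Guba.
Equivalence of infinite systems of equations in free groups and
semigroups to finite subsystems.
\emph{Mat. Zametki} 40 (1986), 321--324.

\bibitem{Ha26}
R.~Hamai.
Four independent word equations in three variables for which every
triple has a nonperiodic solution.
arXiv:2612.14075, 2026.

\bibitem{HaNo03}
T.~Harju and D.~Nowotka.
On the independence of equations in three variables.
\emph{Theoret. Comput. Sci.} 307 (2003), 139--172.

\bibitem{HoZe15}
\v{S}.~Holub and J.~\v{Z}emli\v{c}ka.
Algebraic properties of word equations.
\emph{J. Algebra} 434 (2015), 283--301. arXiv:1403.1951.

\bibitem{Lo83}
M.~Lothaire.
\emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{NoSa22}
D.~Nowotka and A.~Saarela.
An optimal bound on the solution sets of one-variable word equations
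and its consequences.
\emph{SIAM J. Comput.} 51 (2022), 1--18.

\bibitem{Sa11}
A.~Saarela.
Systems of word equations and polynomials: a new approach.
\emph{WORDS 2011}, EPTCS 63 (2011), 215--225. arXiv:1108.3637.

\bibitem{Sa15}
A.~Saarela.
Systems of word equations, polynomials and linear algebra: a new
approach.
\emph{European J. Combin.} 47 (2015), 1--14. arXiv:1401.7498.

\end{thebibliography}

\end{document}
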